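\documentclass[12pt,twoside]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{\varphi}
\newcommand{\Id}{\mathrm{Id}}
\numberwithin{equation}{section}

\begin{document}

\title{Spherical T-duality by Fourier inversion\\
{\large A short proof of the isomorphism of twisted cohomologies}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cavalcanti, Heemskerk and Uribe \cite{CHU} defined T-duality for pairs of odd sphere bundles whose fibers may have different dimensions, and proved that the T-duality transform is an isomorphism of twisted cohomologies. We give a short proof of their theorem in its full generality. Composing the transform with the one in the opposite direction, we compute a single term of the composite and deduce that, up to a nonzero constant, it is unipotent on twisted cohomology. The argument applies to the fluxes and the kernel as they are given, with no reduction to a subcomplex or to a normal form.
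\end{abstract}

\vskip12pt
\noindent
MSC classification 2020: 55R25, 57R19, 58A12.\\
Subject classification: Differential Topology.

\tableofcontents

\section{Introduction}

T-duality originates in string theory, where it identifies models whose target spaces may have different topology. One mathematical trace of this identification is that dual spaces have the same twisted cohomology. For circle bundles this was shown by Bouwknegt, Evslin and Mathai \cite{BEM04}. The isomorphism is a Fourier transform along the fibers: a form is pulled back to the fiber product of the two bundles, multiplied by the exponential of a form $F$, called the \emph{kernel}, and integrated down to the other side.

The result was later extended to $3$-sphere bundles \cite{BEM15,BEM15b} and to pairs of higher sphere bundles with fibers of equal dimension \cite{LSW}. Cavalcanti, Heemskerk and Uribe then allowed odd spheres of different dimensions \cite[Theorem 6.1]{CHU}. Their isomorphism theorem is the subject of this paper. In it, $F$ is \emph{any} primitive of the difference of the two fluxes with nonzero integral over a fiber.

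The proof in \cite{CHU} proceeds by simplifying $F$. First, twisted cohomology is shown to be computed by a subcomplex, the Gysin complex, and the fluxes are moved into it. Next, a sequence of lemmas, which use the cohomology of the fiber product, tracks how the transform changes with $F$ and moves $F$ into a Gysin complex too. Finally the resulting transform is factored into three isomorphisms. Cavalcanti's extension to transgressive fibrations \cite{Cav25} takes the kernel to lie in such a subcomplex by definition, and compares the subcomplex with the full complex by two spectral sequence arguments. A second method, due to Bunke and Schick \cite{BS05} and used in \cite{LSW}, verifies the result over a point, shows that the transform is compatible with pull-backs and Mayer--Vietoris sequences, and argues by induction over the base. It has the merit of applying to other twisted theories as well.

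Here we leave $F$ and the fluxes untouched and work globally, with all forms. Let $\tau$ be the transform with kernel $F$ and $\hat\tau$ the transform in the opposite direction with kernel $-F$. Our main observation is that $\hat\tau\tau$ never lowers degrees, and that its degree-preserving part is a nonzero multiple of
\begin{equation}\label{eq:P}
\gf\longmapsto \psi\wedge\pi^*\pi_*\gf+\pi^*\pi_*(\psi\wedge\gf),
\end{equation}
where $\pi$ is the bundle projection and $\psi$ is the normalised integral of $F$ over the dual sphere. The map \eqref{eq:P} fixes basic forms and preserves fiber integrals. This makes it unipotent on de Rham cohomology, and unipotence passes from the leading term to the whole operator. Apart from the rules of fiber integration, the only fact we quote is the exactness of the ordinary, untwisted Gysin sequence at one term.

Inverting a Fourier transform by the opposite kernel is a classical idea, familiar in geometry from Mukai's work \cite{Muk81}. For circle bundles, $\hat\tau$ is given as the inverse in \cite{BEM04} when $F$ is a product of connection forms, and Bunke, Schick and Spitzweck \cite{BSS11} compute the analogous composite in a sheaf-theoretic setting. Filtering twisted cohomology by degree is also standard. What we add is that, for an arbitrary kernel, the leading term of the composite can be read off directly and already decides the question.

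Section \ref{sec:t-duality} fixes the definitions and signs, and Section \ref{sec:twisted} contains a lemma on nilpotent operators. The theorem (Theorem \ref{theo:isomorphism}) is proved at the start of Section \ref{sec:isomorphism}. What follows its proof is supplementary: an exact inversion formula (Proposition \ref{prop:inverse}), an example and, in Section \ref{sec:outlook}, a question.

\section{Spherical T-duality}\label{sec:t-duality}

Let $M$ be a connected manifold, not necessarily compact or orientable. Fix integers $n,k\geq 1$ and set
\[m=(2n-1)+(2k-1)=2(n+k-1).\]
We consider an oriented $S^{2n-1}$-bundle $E$ and an oriented $S^{2k-1}$-bundle $\hat E$ over $M$, and name the projections as follows:
\[
\xymatrix{
& E\times_M \hat{E}\ar[dl]_{p}\ar[dr]^{\hat{p}}&\\
E\ar[dr]_{\pi}& & \hat{E}\ar[dl]^{\hat{\pi}}\\
& M&
}
\]
Each of these four maps $f$ has compact oriented fibers of odd dimension. As in \cite{CHU}, fiber integration $f_*$ is defined with the fiber directions written first, so that
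\begin{equation}\label{eq:rules1}
f_*(\alpha\wedge f^*\beta)=f_*\alpha\wedge\beta,\qquad f_*f^*=0,\qquad f_*d=-df_*.
\end{equation}
Naturality of fiber integration and Fubini's theorem give
\begin{equation}\label{eq:rules2}
\hat p_*p^*=\hat\pi^*\pi_*,\qquad p_*\hat p^*=\pi^*\hat\pi_*,\qquad \hat\pi_*\hat p_*=-\pi_*p_*,
\end{equation}
where the sign comes from interchanging two odd-dimensional fibers. All these identities hold at the level of forms.

\begin{definition}[\cite{CHU}]\label{def:T-dual}
Let $H\in\Omega^{m+1}(E)$ and $\hat H\in\Omega^{m+1}(\hat E)$ be closed. We call $(E,H)$ and $(\hat E,\hat H)$ a \emph{T-dual pair with kernel} $F\in\Omega^m(E\times_M\hat E)$ if
\[dF=p^*H-\hat p^*\hat H\]
and the function $\lambda=\pi_*p_*F$ on $M$ is not identically zero.
\end{definition}

As noted in \cite{CHU}, the function $\lambda$ is constant and the relation is symmetric.

\begin{lemma}\label{lem:symmetry}
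For a T-dual pair, $\lambda$ is a nonzero constant. Moreover $(\hat E,\hat H)$ and $(E,H)$ form a T-dual pair with kernel $-F$ and the same constant.
\end{lemma}
\begin{proof}
By \eqref{eq:rules1} and \eqref{eq:rules2},
\[d\lambda=\pi_*p_*dF=\pi_*p_*p^*H+\hat\pi_*\hat p_*\hat p^*\hat H=0.\]
For the second claim, $d(-F)=\hat p^*\hat H-p^*H$ and $\hat\pi_*\hat p_*(-F)=\lambda$.
\end{proof}

From the Gysin sequence \cite[Proposition 14.33]{BT} we need only that, for any oriented sphere bundle $\pi\colon E\to M$,
\begin{equation}\label{eq:gysin}
\ker\pi_*=\operatorname{im}\pi^*\quad\text{in the de Rham cohomology } H^\bullet(E).
\end{equation}

\section{Twisted cohomology}\label{sec:twisted}

A closed form $H\in\Omega^{m+1}(E)$ has odd degree, so $d^H=d+H\wedge$ squares to zero.

\begin{definition}
The \emph{twisted cohomology} of $(E,H)$ is $H^\bullet_{d^H}(E)=\ker d^H/\operatorname{im}d^H$, graded by degree modulo $m$.
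\end{definition}

Since $\deg H\geq3$, the operators $d^H$ and $d$ agree to lowest order in the degree. This allows us to test nilpotence on de Rham cohomology. The step used below, removing an exact lowest component, is the usual one; compare \cite[Section 5]{CHU}.

\begin{lemma}\label{lem:nilpotent}
Let $N=N_0+N_+$ be a linear operator on $\Omega^\bullet(E)$ which commutes with $d^H$, where $N_0$ preserves degrees and $N_+$ strictly raises them. Then $N_0$ commutes with $d$. If $N_0$ is nilpotent on $H^\bullet(E)$, then $N$ is nilpotent on $H^\bullet_{d^H}(E)$.
\end{lemma}
\begin{proof}
The part of the identity $Nd^H=d^HN$ which raises degrees by exactly one is $N_0d=dN_0$.

Suppose that $N_0^r=0$ on $H^\bullet(E)$, and let $\gf$ be a $d^H$-closed form with no components of degree less than $j$. Its component $\gf_j$ of degree $j$ is closed, so $N_0^r\gf_j=d\eta$ for some $\eta\in\Omega^{j-1}(E)$. Then $N^r\gf-d^H\eta$ represents $N^r[\gf]$ and has no components of degree less than $j+1$. After $\dim E+1$ such steps we reach the zero form.
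\end{proof}

\section{The isomorphism of twisted cohomologies}\label{sec:isomorphism}

We can now prove the theorem.

\begin{theorem}[{Cavalcanti--Heemskerk--Uribe \cite[Theorem 6.1]{CHU}}]\label{theo:isomorphism}
For every T-dual pair $(E,H)$, $(\hat E,\hat H)$ with kernel $F$, the transform
\[\tau\colon\Omega^\bullet(E)\to\Omega^\bullet(\hat E),\qquad \tau\gf=\hat p_*(e^F\wedge p^*\gf),\]
induces an isomorphism $H^\bullet_{d^H}(E)\to H^{\bullet+2k-1}_{d^{\hat H}}(\hat E)$, with degrees taken modulo $2(n+k-1)$.
\end{theorem}

\begin{proof}
Let $\hat\tau\chi=p_*(e^{-F}\wedge\hat p^*\chi)$ be the transform of the reversed pair from Lemma \ref{lem:symmetry}.

\vskip6pt\noindent
{\it Step 1: the transforms descend to cohomology.} The equation $dF=p^*H-\hat p^*\hat H$ gives
\begin{equation}\label{eq:gauge}
e^F\wedge p^*d^H\gf=(d+\hat p^*\hat H\wedge)(e^F\wedge p^*\gf).
\end{equation}
By \eqref{eq:rules1}, moving $\hat p_*$ past $d$ or past the odd form $\hat H$ produces a minus sign. Hence $\tau d^H=-d^{\hat H}\tau$, and likewise $\hat\tau d^{\hat H}=-d^H\hat\tau$. So both transforms induce maps in twisted cohomology, and $\hat\tau\tau$ commutes with $d^H$.

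\vskip6pt\noindent
{\it Step 2: the leading term of $\hat\tau\tau$.} Write $\tau=\sum_j\tau_j$ and $\hat\tau=\sum_i\hat\tau_i$, where $\tau_j$ and $\hat\tau_i$ come from the terms $F^j/j!$ and $(-F)^i/i!$ of the exponentials. These sums are finite, and
\[\deg\tau_j=jm-(2n-1),\qquad \deg\hat\tau_i=im-(2k-1).\]
In particular $\tau$ has degree $2k-1$ modulo $m$, and $\hat\tau_i\tau_j$ has degree $(i+j-1)m$.

By \eqref{eq:rules2} we have $\tau_0=\hat\pi^*\pi_*$ and $\hat\tau_0=\pi^*\hat\pi_*$. Thus the only term of negative degree, $\hat\tau_0\tau_0$, vanishes because $\hat\pi_*\hat\pi^*=0$. To compute the two terms of degree zero, put
\[\psi=\lambda^{-1}p_*F\in\Omega^{2n-1}(E),\qquad\text{so that}\qquad\pi_*\psi=1.\]
Using $\hat p^*\hat\pi^*=p^*\pi^*$ in the first line and $\hat\pi_*\hat p_*=-\pi_*p_*$ in the second,
\begin{align*}
\hat\tau_1\tau_0\gf&=-p_*(F\wedge p^*\pi^*\pi_*\gf)=-\lambda\,\psi\wedge\pi^*\pi_*\gf,\\
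\hat\tau_0\tau_1\gf&=-\pi^*\pi_*p_*(F\wedge p^*\gf)=-\lambda\,\pi^*\pi_*(\psi\wedge\gf).
\end{align*}
All other terms raise degrees. Therefore $N=\Id+\lambda^{-1}\hat\tau\tau$ is an operator of the kind considered in Lemma \ref{lem:nilpotent}, with
\[N_0\gf=\gf-\psi\wedge\pi^*\pi_*\gf-\pi^*\pi_*(\psi\wedge\gf).\]

\vskip6pt\noindent
{\it Step 3: $N$ is nilpotent on twisted cohomology.} From $\pi_*\psi=1$ and \eqref{eq:rules1} we get
\[\pi_*N_0\gf=\pi_*\gf-\pi_*\gf-0=0,\qquad N_0\pi^*\alpha=\pi^*\alpha-0-\pi^*\alpha=0.\]
So on $H^\bullet(E)$, by \eqref{eq:gysin},
\[\operatorname{im}N_0\subset\ker\pi_*=\operatorname{im}\pi^*\subset\ker N_0.\]
That is, $N_0^2=0$ on $H^\bullet(E)$, and Lemma \ref{lem:nilpotent} shows that $N$ is nilpotent on $H^\bullet_{d^H}(E)$.

\vskip6pt
It follows that $\hat\tau\tau=-\lambda(\Id-N)$ is invertible on $H^\bullet_{d^H}(E)$. Applied to the reversed pair, the same argument shows that $\tau\hat\tau$ is invertible on $H^\bullet_{d^{\hat H}}(\hat E)$. Hence $\tau$ is both injective and surjective in twisted cohomology.
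\end{proof}

\subsection{The inverse transform}

The proof above gives the inverse of $\tau$ in cohomology as the finite sum $-\lambda^{-1}(\Id+N+N^2+\cdots)\hat\tau$. With the theorem established, one more use of \eqref{eq:gysin} shows that only the first term survives.

\begin{proposition}\label{prop:inverse}
In twisted cohomology, $\tau^{-1}=-\lambda^{-1}\hat\tau$.
\end{proposition}
\begin{proof}
Since $\tau$ is invertible, it suffices to show that $\tau\hat\tau\tau=-\lambda\tau$ in twisted cohomology. Denote points of $Z=E\times_M\hat E\times_ME\times_M\hat E$ by $(x,y,x',y')$, and indicate pull-backs and fiber integrals by the variables involved. The form
\[C=F(x',y)-F(x',y')+F(x,y')-F(x,y)\]
is closed, because the fluxes cancel in pairs in $dC$. Even forms pass through fiber integrals without signs, and moving $\int_x$ past two other integrals produces two signs. Hence
\begin{equation}\label{eq:triple}
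\tau\hat\tau\tau\gf=\int_{x'}\int_{y'}\int_x e^{C}\wedge e^{F(x,y)}\wedge\gf(x)=\hat p_*(u\wedge e^F\wedge p^*\gf),
\end{equation}
where $u=\int_{x'}\int_{y'}e^C\in\Omega^\bullet(E\times_M\hat E)$.

We claim that $[C]^2=0$. The map $q$ which forgets $x'$ makes $Z$ an oriented sphere bundle, with a section $s$ given by $x'=x$. Since $d\psi=-\lambda^{-1}p_*dF=\lambda^{-1}\pi^*\hat\pi_*\hat H$ is basic, the odd form $\theta=\psi(x')-\psi(x)$ is closed. We have $q_*\theta=1$, $s^*\theta=0$ and $s^*C=0$. The closed form $C-\theta\wedge q^*q_*C$ is therefore annihilated by both $q_*$ and $s^*$. By \eqref{eq:gysin} its class is $q^*a$ for some $a$, and $a=s^*q^*a=0$. So $[C]$ is a multiple of the odd class $[\theta]$, which proves the claim.

Thus $e^C-1-C$ is exact. The only term of $1+C$ which involves both $x'$ and $y'$ is $-F(x',y')$, so $u=-\lambda+d\beta$ for some form $\beta$. If $d^H\gf=0$, then \eqref{eq:gauge} and \eqref{eq:triple} give
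\[\tau\hat\tau\tau\gf=-\lambda\tau\gf-d^{\hat H}\hat p_*(\beta\wedge e^F\wedge p^*\gf).\qedhere\]
\end{proof}

\begin{example}
The dual pairs constructed in \cite[Section 4]{CHU} have a kernel of the form $F=\lambda\,\hat p^*\hat\psi\wedge p^*\psi$, with $\pi_*\psi=\hat\pi_*\hat\psi=1$. Here $\psi$ agrees with the form of Step 2, and
\[\tau\gf=\hat\pi^*\pi_*\gf-\lambda\,\hat\psi\wedge\hat\pi^*\pi_*(\psi\wedge\gf).\]
As $\hat\psi\wedge\hat\psi=0$, the terms of positive degree in $\hat\tau\tau$ vanish, and $-\lambda^{-1}\hat\tau\tau$ is exactly the map \eqref{eq:P}. This map is a projection onto $\pi^*\Omega^\bullet(M)\oplus\psi\wedge\pi^*\Omega^\bullet(M)$. So the Gysin complex, from which the proof in \cite{CHU} starts, is recovered as the image of $\hat\tau\tau$. The operator $N$ is the complementary projection. It is nonzero on functions which are not constant along the fibers, so it becomes nilpotent only after passing to cohomology.
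\end{example}

\section{Outlook}\label{sec:outlook}

Sphere bundles enter the proof of Theorem \ref{theo:isomorphism} through \eqref{eq:gysin} and through the degree count in Step 2, which leaves only terms linear in $F$. For the transgressive fibrations of \cite{Cav25}, whose fibers have the cohomology of a product of odd spheres, higher powers of the kernel already contribute over a point.

\begin{question}
For which transgressive T-dual pairs is the composite of the transforms with kernels $F$ and $-F$ a nonzero multiple of a unipotent operator on twisted cohomology?
\end{question}

\end{document}
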